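\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{algorithm,algorithmic}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
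\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}

\title{Sharp convergence orders for norm minimization-based\\ convex vector optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we sharpen the convergence rate of the outer approximation algorithm of Ararat, Ulus and Umer for convex vector optimization. With $q$ objectives, its error after $k$ iterations is known to be $\cO(k^{-2/(q-1)})$ for inner product norms and for $\ell_p$-norms with $1<p<\infty$. We prove that, for every norm, the error of the unchanged algorithm is $\cO(k^{-2/\min\{n,q-1\}})$, where $n$ is the number of decision variables. No smoothness or Lipschitz condition is needed, and the exponent is optimal for all $n$ and $q$. Under Slater's condition, only the variables that enter nonlinearly need to be counted. For every semialgebraic problem, we determine the order of best polyhedral outer approximation and show that the algorithm attains it if it cuts with extreme normal vectors; without this change, it may not. Finally, for fixed $n$ and the maximum norm, $\Theta(q^{n+1}\epsilon^{-n/2})$ cuts are necessary and sufficient for accuracy $\epsilon$ in the worst case, whereas the Euclidean norm can force a number of iterations that is exponential in $q$.
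\end{abstract}

\section{Introduction}

In a convex vector optimization problem (CVOP), a cone-convex function with values in $\R^q$ is minimized over a convex subset of $\R^n$. Most methods for such problems descend from Benson's algorithm \cite{benson}; see \cite{auu22,dorfler,ehrgott,lru}. They enclose the upper image of the problem in a polyhedron and refine it by cuts obtained from scalarizations. The basic question about such a method is how fast the Hausdorff error decreases with the number $k$ of cuts.

The known answers come from the theory of adaptive polytope approximation \cite{kamenev,lotov} and are expressed in terms of $q$. Rates for multiobjective methods are given in \cite{klamroth} and, for sandwich algorithms, in \cite{lammel}. Ararat, Ulus and Umer \cite{auu24} analyzed an algorithm for CVOPs that is based on a norm-minimizing scalarization. They proved the rate $\cO(k^{-1/(q-1)})$ for an arbitrary norm and, in their main result \cite[Theorem~7.2]{auu24}, the rate $\cO(k^{-2/(q-1)})$ for the Euclidean norm. They asked whether the second rate holds for all norms. Recently, Alshahrani established it for inner product norms \cite{als-metric}, for $\ell_p$-norms with $1<p<\infty$ \cite{als-lp}, and for a batch version of the algorithm \cite{als-batch}.

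The exponent $2/(q-1)$ is optimal among those that depend on $q$ alone, but it tends to zero as objectives are added. For a location problem in the plane with eleven distance objectives, it gives $\cO(k^{-1/5})$. We will see that the same algorithm converges at the rate $\cO(k^{-1})$ on such a problem, however many objectives there are.

In this paper, we prove that the algorithm of \cite{auu24} has the rate
\[
\cO\big(k^{-2/\min\{n,\,q-1\}}\big)
\]
for every norm, under the standing assumptions of \cite{auu24} only (Theorem~\ref{thm:main}). The exponent is optimal for every $n$, $q$, ordering cone and norm (Proposition~\ref{prop:sharp}). The case $n\geq q-1$ covers the question above, and for $n<q-1$ the exponent is improved even for the Euclidean norm. Under Slater's condition, $n$ can be replaced by the number of variables that enter the problem nonlinearly. The algorithm is not told which variables these are.

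The earlier proofs pack points on a surface in the objective space, following an idea of Dudley \cite{dudley}. We use Lagrange multipliers to move the packing to the decision space, in the spirit of the slack factorizations in \cite{gpt}, and then apply the parametrization of monotone sets due to Minty \cite{minty}. The main difficulty is that the subgradients of the objectives may blow up, at different speeds, near the boundary of the feasible region. We handle this by an estimate for boundary layers, which avoids any logarithmic loss.

We then ask for the rate on an individual problem. For semialgebraic problems, we show that the best approximation with $k$ facets has error $\Theta(k^{-2/d_0})$, where $d_0$ is the dimension of the set of extreme valid inequalities. The algorithm attains exactly this order if each normal vector is replaced by an extreme one at the same boundary point. The unchanged algorithm has the rate $\cO(k^{-2/d_1})$, where $d_1\geq d_0$ is the dimension of the family of normal cones (Theorem~\ref{thm:sa}), and it can be this slow when $d_1>d_0$ (Proposition~\ref{prop:gap}). Extreme normal vectors also give the optimal dependence on the number of objectives under the maximum norm (Theorem~\ref{thm:many}).

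Section~\ref{sec:prelim} fixes the notation and the problem, and Section~\ref{sec:alg} recalls the algorithm. The general rate is proved in Section~\ref{sec:rate}. Sections~\ref{sec:sa} and~\ref{sec:many} treat semialgebraic problems and the dependence on $q$, respectively. Section~\ref{sec:ex} contains three examples with lower bounds, and Section~\ref{sec:concl} concludes.

\section{Preliminaries and problem definition}\label{sec:prelim}

Let $q\geq2$ and fix a norm $\norm{\cdot}$ on $\R^q$ with dual norm $\norm{\cdot}_*$. The closed balls $\B_\epsilon(y)$, the distance $d(y,A)$ and the Hausdorff distance $\delta^H$ refer to this norm. In any dimension, $\abs{\cdot}$ is the Euclidean norm and $e$ is the vector of ones. We write $\cH(w,y):=\{y'\in\R^q\mid w^\T y'\geq w^\T y\}$. A \emph{convex body} is a compact convex set with nonempty interior, and $\ext A$ is the set of extreme points of $A$.

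We use three classical facts. First, by John's theorem, a convex body in $\R^m$ has an affine image that lies between the Euclidean balls of radii $1$ and $m$ centered at the origin. Second, the centroid $b$ of a nonempty compact convex set $F\subseteq\R^q$, taken in its affine hull, satisfies
\begin{equation}\label{eq:centroid}
b+(b-a)/q\in F\quad\text{for all }a\in F.
\end{equation}
Third, let $f_1,\dots,f_L$ be real-valued convex functions on a convex body $\cU$, extended by $+\infty$ outside $\cU$, and let $\xi$ minimize $\sum_l\mu_lf_l$ over $\cU$, where $\mu\in\R^L_+$. By the sum rule \cite[Theorem~23.8]{rock}, there are subgradients
\begin{equation}\label{eq:sumrule}
g_l\in\partial f_l(\xi)\ \text{ for all $l$ with $\mu_l>0$,}\quad\text{such that}\quad\sum_{l:\,\mu_l>0}\mu_lg_l=0.
\end{equation}

\begin{problem}\label{problem}
Let $C\subseteq\R^q$ be a pointed polyhedral convex cone with nonempty interior, and write $y\leq_Cy'$ if $y'-y\in C$. Let $\cX\subseteq\R^n$ be a convex body, $n\geq1$, and let $\Gamma\colon\cX\to\R^q$ be continuous and $C$-convex, that is, $w^\T\Gamma$ is convex for each $w$ in the dual cone $C^+$. The CVOP is
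\begin{equation}\label{eq:P}
\text{minimize }\Gamma(x)\text{ with respect to }\leq_C\text{ subject to }x\in\cX.\tag{P}
\end{equation}
\end{problem}

This is the setting of the algorithm in \cite{auu24}. The \emph{upper image} $\cP:=\Gamma(\cX)+C$ is closed and convex. A point $x\in\cX$ is a \emph{weak minimizer} if $\Gamma(x)-\Int C$ does not meet $\Gamma(\cX)$. For $w\in C^+\setminus\{0\}$, each solution of the weighted sum problem $\min_{x\in\cX}w^\T\Gamma(x)$, denoted by (WS$(w)$), is a weak minimizer. A finite set $\bar\cX$ of weak minimizers is a \emph{finite weak $\epsilon$-solution} if $\cP\subseteq\conv\Gamma(\bar\cX)+C+\B_\epsilon(0)$.

\section{The algorithm}\label{sec:alg}

Let $\omega^1,\dots,\omega^J$ be generators of $C^+$ of dual norm one, and let $\bar w\in\Int C^+$ be their sum, scaled to dual norm one. Set $S(\gamma):=\{y\mid\bar w^\T y\leq\gamma\}$ and fix $\gamma$ with $\Gamma(\cX)\subseteq\Int S(\gamma)$; the value of $\gamma$ used in \cite{auu24} has this property. Define
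\[
\cA:=\cP\cap S(\gamma),\qquad
\cP_0^{\mathrm{out}}:=\bigcap_{j=1}^J\Big\{y\Bigm|(\omega^j)^\T y\geq\min_{x\in\cX}(\omega^j)^\T\Gamma(x)\Big\},\qquad
\cA_0:=\cP_0^{\mathrm{out}}\cap S(\gamma).
\]
Then $\cA$ is a convex body with $\cA+C=\cP$, and $\cA_0\supseteq\cA$ is a polytope. We denote the diameter of $\cA$ by $D$, and we fix $\bar c\in\Int C$ with $\bar w^\T\bar c=1$. The scalarization at $v\in\R^q$ and its Lagrange dual are
\begin{gather}
\min\big\{\norm z\bigm|\Gamma(x)\leq_Cv+z,\ \bar w^\T(v+z)\leq\gamma,\ x\in\cX,\ z\in\R^q\big\},\tag{P$(v)$}\label{eq:Pv}\\
\max\Big\{\min_{x\in\cX}w^\T(\Gamma(x)-v)+\lambda(\bar w^\T v-\gamma)\Bigm|\norm{w-\lambda\bar w}_*\leq1,\ w\in C^+,\ \lambda\geq0\Big\}.\tag{D$(v)$}\label{eq:Dv}
\end{gather}

\begin{proposition}[{\cite[Section~3 and Lemma~5.1]{auu24}}]\label{prop:dual}
Both problems have optimal solutions, and both have the value $d(v,\cA)$. Let $v\in S(\gamma)\setminus\cP$, and let $(x^v,z^v)$ and $(w^v,\lambda^v)$ be any optimal solutions. Then $y^v:=v+z^v\in\cA$ and $\tilde w^v:=w^v-\lambda^v\bar w$ satisfy
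\[
\norm{\tilde w^v}_*=1,\qquad(\tilde w^v)^\T z^v=\norm{z^v},\qquad\cA\subseteq\cH(\tilde w^v,y^v).
\]
\end{proposition}

\begin{algorithm}[ht]
\caption{The outer approximation algorithm of \cite{auu24}}\label{alg}
\begin{algorithmic}[1]
\STATE Solve (WS$(\omega^j)$) for $j=1,\dots,J$ and form $\cA_0$.
\FOR{$k=0,1,2,\dots$}
\STATE Solve \eqref{eq:Pv} and \eqref{eq:Dv} at each new vertex $v$ of $\cA_k$.
\STATE Choose $v^k\in\ext\cA_k$ with the largest $\norm{z^v}$. If $\norm{z^{v^k}}\leq\epsilon$, stop.
\STATE Set $\cA_{k+1}:=\cA_k\cap\cH(\tilde w^{v^k},y^{v^k})$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

On termination, the computed minimizers yield a finite weak $\epsilon$-solution \cite[Theorem~4.5]{auu24}. The error after $k$ iterations is
\[
h_k:=\delta^H(\cA_k,\cA)=\norm{z^{v^k}}.
\]
It is nonincreasing in $k$, and $\delta^H(\cA_k+C,\cP)\leq h_k$. In statements about rates, we run the algorithm with $\epsilon=0$ and put $h_k=0$ after termination. All upper bounds hold for every way of breaking ties.

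\begin{definition}
A \emph{support pair} is a pair $(y,w)$ with $y\in\cA$, $\norm w_*=1$ and $\cA\subseteq\cH(w,y)$. A family of support pairs $(y^i,w^i)$ is \emph{$\epsilon$-separated} if
\[
(w^i-w^j)^\T(y^j-y^i)\geq\epsilon\quad\text{for all }i\neq j.
\]
We denote by $M(\epsilon)$ the supremum of the sizes of such families.
\end{definition}

\begin{lemma}\label{lem:sep}
Let $h>0$ and $\theta\in(0,1]$. Suppose that support pairs $(y^i,w^i)$ and points $v^i$, $i=1,\dots,N$, satisfy
\[
\norm{y^i-v^i}\geq h,\qquad(w^i)^\T(y^i-v^i)\geq\theta\norm{y^i-v^i},\qquad v^j\in\cH(w^i,y^i)\ \text{ for }i<j.
\]
Then at least $N/(1+8/\theta)^q$ of the pairs form a $(\theta h/2)$-separated family.
\end{lemma}

\begin{proof}
By comparison of volumes, the dual unit sphere is covered by at most $(1+8/\theta)^q$ dual balls of radius $\theta/4$. If $i<j$ and $w^i,w^j$ lie in the same ball, then
\[
(w^i)^\T(y^j-y^i)\geq(w^i)^\T(y^j-v^j)\geq\big(\theta-\norm{w^i-w^j}_*\big)\norm{y^j-v^j}\geq\theta h/2.
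\]
Add $(w^j)^\T(y^i-y^j)\geq0$ and take the ball that contains the most normal vectors.
\end{proof}

By Proposition~\ref{prop:dual}, the lemma applies with $\theta=1$ to iterations $0,\dots,k$ of Algorithm~\ref{alg}. Hence
\begin{equation}\label{eq:kM}
k+1\leq9^qM(h_k/2)\quad\text{whenever }h_k>0.
\end{equation}

\section{Convergence rate in terms of the number of variables}\label{sec:rate}

We begin with a precise way of counting nonlinear variables.

\begin{definition}\label{def:rep}
Let $m\geq1$. A \emph{representation of $\cA$ with $m$ nonlinear variables} is an identity
\begin{equation}\label{eq:rep}
\cA=\big\{y\in\R^q\bigm|\exists\,\xi\in\cU,\ u\in\R^p:\ f_l(\xi)\leq a_l^\T y+b_l^\T u\ \text{ for }l=1,\dots,L\big\},
\end{equation}
where $\cU\subseteq\R^m$ is a convex body, $p\geq0$, the functions $f_l\colon\cU\to\R$ are convex and bounded, and some $(\bar\xi,\bar u,\bar y)$ with $\bar\xi\in\cU$ satisfies all $L$ inequalities with slack at least $\sigma>0$. We write $f=(f_1,\dots,f_L)^\T$, choose $\Delta>0$ with $\sup f_l-\inf f_l\leq\Delta$ for all $l$, and set $\Lambda:=LD\Delta/\sigma$.
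\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let Algorithm~\ref{alg} be applied to Problem~\ref{problem} with an arbitrary norm.
\begin{enumerate}[(a)]
\item We have $h_k=\cO(k^{-2/\min\{n,q-1\}})$.
\item More generally, suppose that $\cA$ has a representation with $m$ nonlinear variables. Then
\[
h_k\leq2\Lambda\,(k_0/k)^{2/m}\quad\text{for all }k\geq k_0:=c_m\,9^q(12m+2)^L,
\]
where $c_m$ depends only on $m$.
\end{enumerate}
\end{theorem}

Four lemmas lead to the proof. The first two concern pairs $(\xi^i,p^i)\in\R^m\times\R^m$, $i=1,\dots,N$, such that, for some $\eta>0$,
\begin{equation}\label{eq:mono}
(p^i-p^j)^\T(\xi^i-\xi^j)\geq\eta\quad\text{for all }i\neq j.
\end{equation}

\begin{lemma}\label{lem:box}
Suppose that \eqref{eq:mono} holds. Suppose also that, in some orthonormal basis and for each $r=1,\dots,m$, the coordinates $\xi^i_r$ lie in an interval of length $\alpha_r>0$ and the coordinates $p^i_r$ lie in an interval of length $\beta_r>0$. Then $N\leq\prod_{r=1}^m\big(1+\sqrt{m\alpha_r\beta_r/\eta}\big)$.
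\end{lemma}

\begin{proof}
The numbers $\zeta^i_r:=\sqrt{\beta_r/\alpha_r}\,\xi^i_r+\sqrt{\alpha_r/\beta_r}\,p^i_r$ lie in an interval of length $2\sqrt{\alpha_r\beta_r}$. For $i\neq j$, there is an index $r$ with
\[
(\zeta^i_r-\zeta^j_r)^2\geq4(p^i_r-p^j_r)(\xi^i_r-\xi^j_r)\geq4\eta/m.
\]
So a half-open coordinate cube of side $2\sqrt{\eta/m}$ contains at most one $\zeta^i$. Counting cubes gives the claim.
\end{proof}

For bounded pairs, this gives $N=\cO(\eta^{-m/2})$. The next lemma gains a small factor when all $\xi^i$ are close to the boundary of a convex body.

\begin{lemma}\label{lem:layer}
Let $\cU\subseteq\R^m$ be a convex body between the Euclidean balls of radii $1$ and $m$ centered at the origin, and let $\varphi$ be its gauge. Suppose that \eqref{eq:mono} holds with $\eta\leq\rho^3\leq1$, and that $1-\rho^2\leq\varphi(\xi^i)\leq1$ and $\abs{p^i}\leq1$ for all $i$. Then $N\leq c'_m\,\rho^{1/2}\eta^{-m/2}$, where $c'_m$ depends only on $m$.
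\end{lemma}

\begin{proof}
Choose a boundary point $\nu^i$ of the polar of $\cU$ with $(\nu^i)^\T\xi^i=\varphi(\xi^i)$. Then $1/m\leq\abs{\nu^i}\leq1$, and both brackets in
\begin{equation}\label{eq:gauge}
(\nu^i-\nu^j)^\T(\xi^i-\xi^j)=\big[\varphi(\xi^i)-(\nu^j)^\T\xi^i\big]+\big[\varphi(\xi^j)-(\nu^i)^\T\xi^j\big]
\end{equation}
are nonnegative. Hence the pairs $(\xi^i,\hat p^i)$ with $\hat p^i:=p^i+\nu^i$ also satisfy \eqref{eq:mono}.

The points $\xi^i+\hat p^i$ have norm at most $m+2$. We split the indices into $\cO(\rho^{-m})$ groups so that, in each group, these points are within distance $\rho$ of each other. All implied constants in this proof depend only on $m$. Within a group,
\[
\abs{\xi^i-\xi^j}^2+\abs{\hat p^i-\hat p^j}^2+2(p^i-p^j)^\T(\xi^i-\xi^j)+2(\nu^i-\nu^j)^\T(\xi^i-\xi^j)\leq\rho^2,
\]
and all four terms are nonnegative. Thus $\abs{\xi^i-\xi^j}\leq\rho$, $\abs{\hat p^i-\hat p^j}\leq\rho$ and, by \eqref{eq:gauge},
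\[
1\geq(\nu^i)^\T\xi^j\geq\varphi(\xi^j)-\rho^2\geq1-2\rho^2.
\]
Fix one index $i$ of the group and take $\nu^i/\abs{\nu^i}$ as the first basis vector. Lemma~\ref{lem:box} applies with $\alpha_1=2m\rho^2$ and all other lengths equal to $\rho$. As $\eta\leq\rho^3\leq\rho^2$, the size of the group is at most
\[
\big(1+\sqrt{2m^2\rho^3/\eta}\big)\big(1+\sqrt{m\rho^2/\eta}\big)^{m-1}=\cO\big(\rho^{m+1/2}\eta^{-m/2}\big).
\]
It remains to multiply by the number of groups.
\end{proof}

The central estimate is the following. The number of functions does not affect the power of $\epsilon$.

\begin{lemma}\label{lem:key}
Let $\cU\subseteq\R^m$ be a convex body, let $f\colon\cU\to[0,1]^L$ have convex components, and let $\epsilon>0$. For $i=1,\dots,N$, let $\mu^i\in\R^L_+$ with $e^\T\mu^i\leq1$, and let $\xi^i$ minimize $(\mu^i)^\T f$ over $\cU$. If
\begin{equation}\label{eq:musep}
(\mu^i-\mu^j)^\T\big(f(\xi^j)-f(\xi^i)\big)\geq\epsilon\quad\text{for all }i\neq j,
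\end{equation}
then $N\leq c_m(6m+1)^L\max\{1,L/\epsilon\}^{m/2}$, where $c_m\geq1$ depends only on $m$.
\end{lemma}

\begin{proof}
We may assume that $N\geq2$, so that $\epsilon\leq2$. By John's theorem, we may also assume that $\cU$ is as in Lemma~\ref{lem:layer}.

First, consider one pair $(\xi,\mu)$ of the family, and take subgradients $g_l$ as in \eqref{eq:sumrule}. For each unit vector $u$, the points $u$ and $\xi+(1-\varphi(\xi))u$ belong to $\cU$. Since $0\leq f_l\leq1$, the subgradient inequality at these points gives
\[
\abs{g_l}-g_l^\T\xi\leq1,\qquad(1-\varphi(\xi))\abs{g_l}\leq1.
\]
Multiplying the first inequality by $\mu_l$ and summing, we obtain $\sum_{l:\,\mu_l>0}\mu_l\abs{g_l}\leq1$. Define
\[
I:=\{l\mid\mu_l>0,\ \abs{g_l}\leq4/\epsilon\},\qquad G:=\max\big(\{1\}\cup\{\abs{g_l}\mid l\in I\}\big).
\]
Then
\begin{equation}\label{eq:G}
\sum_{l\notin I}\mu_l\leq\frac\epsilon4\leq\frac1G,\qquad1-\varphi(\xi)\leq\frac1G.
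\end{equation}

Next, we round the sizes of the subgradients. Let $t\geq1$ be the integer with $2^{6m(t-1)}\leq G<2^{6mt}$. For $l\in I$, let $r_l\in\{0,\dots,6m-1\}$ be such that
\[
2^{tr_l}\leq\max\{1,\abs{g_l}\}<2^{t(r_l+1)},
\]
and put $\tau_l:=2^{-tr_l}$. We call $(t,I,(r_l)_{l\in I})$ the \emph{type} of the pair. For each $t$, there are at most $(6m+1)^L$ types. Since $\mu_l\max\{1,\abs{g_l}\}\leq1$, we have $\mu_l\leq\tau_l$; also, $\tau_l\abs{g_l}\leq2^t$. Set
\[
F:=\sum_{l\in I}\tau_lf_l,\qquad p:=\sum_{l\in I}(\tau_l-\mu_l)g_l.
\]
The function $F$ depends only on the type, and $\abs p\leq L2^t$. By \eqref{eq:G} and the subgradient inequality, every $\xi'\in\cU$ satisfies
\begin{equation}\label{eq:dom}
\mu^\T\big(f(\xi')-f(\xi)\big)\leq\frac\epsilon4+F(\xi')-F(\xi)-p^\T(\xi'-\xi).
\end{equation}

Now let $i\neq j$ have the same type, and let $p^i,p^j$ be the corresponding vectors. We add \eqref{eq:dom} for the pair $i$ at $\xi'=\xi^j$ and for the pair $j$ at $\xi'=\xi^i$. The terms with $F$ cancel, and \eqref{eq:musep} yields $(p^i-p^j)^\T(\xi^i-\xi^j)\geq\epsilon/2$. So the pairs $(\xi^i,p^i/(L2^t))$ of this type satisfy \eqref{eq:mono} with $\eta:=\epsilon/(L2^{t+1})$. Put $\rho:=2^{-2m(t-1)}$. By \eqref{eq:G}, each of them satisfies
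\[
\eta\leq\epsilon/4\leq1/G\leq\rho^3,\qquad1-\varphi(\xi^i)\leq\rho^3\leq\rho^2.
\]
By Lemma~\ref{lem:layer}, their number is at most
\[
c'_m\,2^{-m(t-1)}\big(L2^{t+1}/\epsilon\big)^{m/2}=c'_m\,2^{3m/2}\,2^{-mt/2}(L/\epsilon)^{m/2}.
\]
Summing over the types gives the claim, because $\sum_{t\geq1}2^{-mt/2}<\infty$.
\end{proof}

\begin{lemma}\label{lem:M}
If $\cA$ has a representation with $m$ nonlinear variables, then, for every $\epsilon>0$,
\[
M(\epsilon)\leq c_m(12m+2)^L\max\{1,\Lambda/\epsilon\}^{m/2}.
\]
\end{lemma}

\begin{proof}
Let $(y,w)$ be a support pair, and choose $\xi,u$ for $y$ as in \eqref{eq:rep}. Then $(\xi,u,y)$ minimizes $w^\T y$ subject to the constraints in \eqref{eq:rep}. By Slater's condition, there is a multiplier $\mu\in\R^L_+$, supported on the active constraints, such that $(\xi,u,y)$ minimizes the Lagrangian over $\cU\times\R^p\times\R^q$. This means that
\begin{equation}\label{eq:kkt}
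w=\sum_l\mu_la_l,\qquad\sum_l\mu_lb_l=0,\qquad\xi\text{ minimizes }\mu^\T f\text{ over }\cU.
\end{equation}
Evaluating the Lagrangian at $(\bar\xi,\bar u,\bar y)$ gives $w^\T y\leq w^\T\bar y-\sigma e^\T\mu$. Hence $e^\T\mu\leq D/\sigma$.

Split an $\epsilon$-separated family into at most $2^L$ classes according to the support of $\mu$. If $i$ and $j$ are in the same class, then the constraints in this support are active for both. By \eqref{eq:kkt},
\[
(w^i)^\T(y^j-y^i)=\sum_l\mu^i_l\big(a_l^\T(y^j-y^i)+b_l^\T(u^j-u^i)\big)=(\mu^i)^\T\big(f(\xi^j)-f(\xi^i)\big).
\]
Thus each class satisfies \eqref{eq:musep}. We apply Lemma~\ref{lem:key} to the functions $(f_l-\inf f_l)/\Delta$ and the weights $\sigma\mu^i/D$, with $\sigma\epsilon/(D\Delta)=L\epsilon/\Lambda$ in place of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $h_k>0$, then \eqref{eq:kM} and Lemma~\ref{lem:M} give $k+1\leq k_0\max\{1,2\Lambda/h_k\}^{m/2}$. For $k\geq k_0$, the maximum exceeds one, and (b) follows.

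For (a), we give two representations. A point $y$ lies in $\cA$ if and only if there is $x\in\cX$ with
\begin{equation}\label{eq:natural}
(\omega^j)^\T\Gamma(x)\leq(\omega^j)^\T y\quad(j=1,\dots,J),\qquad-\gamma\leq-\bar w^\T y.
\end{equation}
For $\bar x\in\cX$ and small $t>0$, all inequalities are strict at $\bar x$ and $\bar y:=\Gamma(\bar x)+t\bar c$. This is a representation with $n$ nonlinear variables.

Next, identify $\bar w^\perp$ with $\R^{q-1}$. The function $\phi(\xi):=\min\{t\in\R\mid\xi+t\bar c\in\cP\}$ is finite and convex on $\bar w^\perp$, hence continuous. Let $\cU\subseteq\bar w^\perp$ be a ball that contains the projection of $\cA$ along $\bar c$. If we replace $\cX$ by $\cU$ and $\Gamma$ by the $C$-convex map $\xi\mapsto\xi+\phi(\xi)\bar c$, then \eqref{eq:natural} still describes $\cA$. The inequalities are strict at the projection of $\Gamma(\bar x)$ and the same $\bar y$. This is a representation with $q-1$ nonlinear variables. Now (a) follows from (b).
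\end{proof}

\begin{remark}
Suppose that $x=(\xi,u)$, $\Gamma(x)=\Gamma_0(\xi)+Bu$, and that $\cX$ is given by $\xi\in\cU\subseteq\R^m$ and a strictly feasible finite system $\psi_l(\xi)\leq b_l^\T u$. Here $\cU$ is a convex body on which $\Gamma_0$ is bounded and $C$-convex and the $\psi_l$ are bounded and convex. Adding this system to \eqref{eq:natural} gives $h_k=\cO(k^{-2/m})$, whatever $n$ and $q$ are. In particular, if $\Gamma$ is linear and $n\geq2$, then we can take $m=n-1$, since $\cX$ is the region between the graphs of a bounded convex and a bounded concave function of $n-1$ variables.
\end{remark}

An iteration of Algorithm~\ref{alg} may solve many scalarizations. We can bound their total number if the vertices are first tested against an inner approximation, as in \cite{dorfler,lammel}. Start with $Q=\cA_0$ and the set $\bar\cX$ of the $J$ initial minimizers, and write $\bar\cP=\conv\Gamma(\bar\cX)+C$. While $Q$ has a vertex $v$ with $d(v,\bar\cP)>\epsilon$, solve \eqref{eq:Pv} and \eqref{eq:Dv} and proceed as follows.
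\begin{enumerate}[(i)]
\item If $\norm{z^v}>\epsilon/2$, intersect $Q$ with $\cH(\tilde w^v,y^v)$.
\item Otherwise, take $w\in C^+$ with $\norm w_*=1$ and $w^\T y\geq w^\T v+\epsilon$ for all $y\in\bar\cP$, which exists by separation. Add a solution of (WS$(w)$) to $\bar\cX$.
\end{enumerate}

\begin{corollary}\label{cor:scal}
This procedure returns a finite weak $\epsilon$-solution $\bar\cX$ after $\cO(\epsilon^{-m/2})$ scalarizations in total, where $m=\min\{n,q-1\}$ or $m$ is as in Theorem~\ref{thm:main}(b).
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:sep}, case (i) occurs at most $9^qM(\epsilon/4)$ times. In case (ii), the new point $x$ and each earlier point $x'\in\bar\cX$ satisfy
\[
w^\T\Gamma(x)\leq w^\T y^v\leq w^\T v+\epsilon/2\leq w^\T\Gamma(x')-\epsilon/2.
\]
So the support pairs $(\Gamma(x),w)$ are $(\epsilon/2)$-separated, and case (ii) occurs at most $M(\epsilon/2)$ times. Lemma~\ref{lem:M} gives the count. On termination, $\cA\subseteq Q\subseteq\bar\cP+\B_\epsilon(0)$, and adding $C$ gives $\cP\subseteq\bar\cP+\B_\epsilon(0)$.
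\end{proof}

\section{Exact convergence rate for semialgebraic problems}\label{sec:sa}

In this section, we compare the algorithm with the best approximation of the given problem.

\begin{assumption}\label{ass:sa}
The set $\cA$ is semialgebraic and is not a polytope.
\end{assumption}

The first condition holds whenever $\Gamma$ and $\cX$ are semialgebraic. The norm remains arbitrary. We use the following standard facts \cite{dries}. Sets defined from semialgebraic sets by first-order formulas are semialgebraic. Semialgebraic families of nonempty sets have semialgebraic selections. Closures and semialgebraic images do not increase dimension. A set of dimension $d\geq1$ has positive $d$-dimensional Hausdorff measure, and a set of smaller dimension has $d$-dimensional measure zero.

Fix $\hat y$ and $r>0$ with $\B_r(\hat y)\subseteq\cA$, and put
\[
s(a,y):=1+a^\T(y-\hat y),\qquad\cK:=\{a\in\R^q\mid s(a,\cdot)\geq0\text{ on }\cA\},\qquad\cK(y):=\{a\in\cK\mid s(a,y)=0\}.
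\]
The convex body $\cK$ parametrizes the valid inequalities of $\cA$, and $\norm a_*\leq1/r$ on $\cK$. For $y\in\bd\cA$, the face $\cK(y)$ is a base of the cone of inner normals at $y$. If $(y,w)$ is a support pair, then $\beta:=w^\T(\hat y-y)\in[r,D]$, and
\begin{equation}\label{eq:slack}
w/\beta\in\cK(y),\qquad w^\T(y'-y)=\beta\,s(w/\beta,y')\quad\text{for all }y'.
\end{equation}

\begin{definition}
Let $d_0:=\dim\ext\cK$. Let $d_1$ be the smallest dimension of a semialgebraic set $Y\subseteq\bd\cA$ with $\{\cK(y)\mid y\in Y\}=\{\cK(y)\mid y\in\bd\cA\}$.

By Algorithm~\ref{alg} \emph{with extreme cuts} we mean the variant in which the vector $\tilde w^{v^k}$ in line~5 is replaced by an extreme point of $\cK(y^{v^k})$ that maximizes $a^\T z^{v^k}$ over $a\in\cK(y^{v^k})$.
\end{definition}

Clearly, $d_1\leq q-1$. If $\Gamma$ and $\cX$ are semialgebraic, then also $d_1\leq n$. Indeed, by \eqref{eq:kkt}, the set $\cK(y)$ is determined by a point $x$ that satisfies \eqref{eq:natural} and by the set of active constraints. So $Y$ can be formed by selecting one boundary point for each such $x$ and each active set that occurs.

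\begin{theorem}\label{thm:sa}
Suppose that Assumption~\ref{ass:sa} holds. Then $1\leq d_0\leq d_1$, and the following statements hold as $k\to\infty$, with constants that depend on the problem and on the norm.
\begin{enumerate}[(a)]
\item The infimum of $\delta^H(Q,\cA)$ over all polytopes $Q\supseteq\cA$ with at most $k$ facets is $\Theta(k^{-2/d_0})$.
\item For Algorithm~\ref{alg} with extreme cuts, $h_k=\Theta(k^{-2/d_0})$.
\item For Algorithm~\ref{alg} itself, $h_k=\cO(k^{-2/d_1})$.
\end{enumerate}
\end{theorem}

We need the Yomdin--Gromov parametrization theorem and two lemmas.

\begin{theorem}[{see \cite[Theorem~2.3]{pw}}]\label{thm:yg}
A bounded semialgebraic set $E$ of dimension $d\geq1$ is the union of the images of finitely many $C^2$ maps $\psi\colon(0,1)^d\to E$ with bounded first and second derivatives.
\end{theorem}

\begin{lemma}\label{lem:chart}
Let $E\subseteq\cK$ be semialgebraic of dimension $d$, and let $\epsilon>0$. Let $y^i\in\bd\cA$ and $a^i\in E\cap\cK(y^i)$, $i=1,\dots,N$, satisfy $s(a^i,y^j)+s(a^j,y^i)\geq\epsilon$ for $i\neq j$. Then $N\leq c\max\{1,\epsilon^{-d/2}\}$, where $c$ depends only on $E$ and $\cA$.
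\end{lemma}

\begin{proof}
The $a^i$ are distinct, which settles the case $d=0$. For $d\geq1$, consider the indices with $a^i=\psi(t^i)$ for one fixed map $\psi$ from Theorem~\ref{thm:yg}. The function $t\mapsto s(\psi(t),y^j)$ is nonnegative on the open cube and vanishes at $t^j$, so its gradient vanishes there. Its second derivatives are bounded uniformly in $y^j\in\cA$. By Taylor's formula, $s(a^i,y^j)\leq c'\abs{t^i-t^j}^2$ for a constant $c'>0$. Hence the points $t^i\in(0,1)^d$ are at mutual distances at least $\sqrt{\epsilon/(2c')}$, and the claim follows.
\end{proof}

The lower bound uses farthest points, an idea due to Schneider and Wieacker \cite{sw}.

\begin{lemma}\label{lem:lower}
Under Assumption~\ref{ass:sa}, there is $c>0$ such that every polytope $Q\supseteq\cA$ with $N$ facets and $\delta^H(Q,\cA)\leq\epsilon$ satisfies $N+1\geq c\,\epsilon^{-d_0/2}$.
\end{lemma}

\begin{proof}
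Since $\cK$ is not a polytope, $d_0\geq1$. For $R\in\N$, let $E_R$ be the set of all $a\in\cK$ that maximize $\abs{a-o}$ over $\cK$ for some $o$ with $\abs o\leq R$. These sets and their union $E$ are semialgebraic. If $a_t\in\cK$ is farthest from $-tu$, where $u$ is a unit vector, then $u^\T a_t\to\max_{a\in\cK}u^\T a$ as $t\to\infty$. Hence $\cK=\conv\cl E$, so $\ext\cK\subseteq\cl E$ and $\dim E\geq d_0$. By countable subadditivity of Hausdorff measure, there is $R$ with $\dim E_R\geq d_0$. Some coordinate projection of $E_R$ onto $\R^{d_0}$ then has nonempty interior.

Write $Q=\{y\mid s(a^i,y)\geq0,\ i=1,\dots,N\}$ with $a^i\in\cK$, and set $a^0:=0\in\cK$. Let $a\in E_R$ be farthest from $o$, where $\abs o\leq R$. Since $Q-\hat y\subseteq(1+\epsilon/r)(\cA-\hat y)$, the function $s(a/(1+\epsilon/r),\cdot)$ is nonnegative on $Q$. By Farkas' lemma, $a/(1+\epsilon/r)\in\conv\{a^0,\dots,a^N\}$. So some $i$ satisfies $(a-o)^\T a^i\geq(a-o)^\T a/(1+\epsilon/r)$. Expanding $\abs{a^i-o}^2\leq\abs{a-o}^2$, we obtain
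\[
\abs{a^i-a}^2\leq2(a-o)^\T(a-a^i)\leq2\abs{a-o}\,\abs a\,\epsilon/r.
\]
Thus $N+1$ balls of radius $\cO(\sqrt\epsilon)$ cover $E_R$. Comparing volumes in the projection completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sa}]
As $\cA$ is not a polytope, $h_k>0$ for all $k$. Let $a$ be the extreme point chosen at a vertex $v$. It belongs to $\ext\cK$, since $\cK(y^v)$ is a face of $\cK$. By Proposition~\ref{prop:dual} and \eqref{eq:slack}, $a^\T z^v\geq\norm{z^v}/D$. Hence $w:=a/\norm a_*$ satisfies $w^\T z^v\geq\theta\norm{z^v}$ with $\theta:=r/D$. By Lemma~\ref{lem:sep}, a fixed fraction of the pairs $(y^v,w)$ from iterations $0,\dots,k$ is $(\theta h_k/2)$-separated. By \eqref{eq:slack}, Lemma~\ref{lem:chart} applies to the corresponding pairs $(y^v,a)$ with $E=\ext\cK$ and $\epsilon=\theta h_k/(2D)$. This gives $h_k=\cO(k^{-2/d_0})$. Since $\cA_k$ has at most $k+J+1$ facets, (a) and (b) now follow from Lemma~\ref{lem:lower}.

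For (c), let $Y$ be as in the definition of $d_1$. For $y\in Y$, select semialgebraically a point $b(y)\in F:=\cK(y)$ that satisfies \eqref{eq:centroid}. The set $E:=b(Y)$ has dimension at most $d_1$. For $a\in\cK(y)$ and $y'\in\cA$, we have $s\big(b(y)+(b(y)-a)/q,\,y'\big)\geq0$, that is,
\[
s(a,y')\leq(q+1)\,s(b(y),y').
\]
Given an $\epsilon$-separated family $(y^i,w^i)$, let $b^i\in E$ be a point selected for the face $\cK(y^i)$. By \eqref{eq:slack},
\[
s(b^i,y^j)+s(b^j,y^i)\geq\frac{\epsilon}{(q+1)D}\quad\text{for }i\neq j.
\]
Lemma~\ref{lem:chart} and \eqref{eq:kM} give $k=\cO(\max\{1,h_k^{-d_1/2}\})$. This forces $d_1\geq1$ and proves (c). Comparing (a) with (c) gives $d_0\leq d_1$.
\end{proof}

\section{Dependence on the number of objectives}\label{sec:many}

The constant in Theorem~\ref{thm:main} is exponential in $q$. Proposition~\ref{prop:exp} will show that this cannot be avoided for the Euclidean norm. Here we show that the maximum norm, used with extreme multipliers, gives the optimal dependence on $q$ and $\epsilon$ together.

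Let $C=\R^q_+$ and $\norm\cdot=\norm\cdot_\infty$, and omit the halfspace $S(\gamma)$. The method then becomes the primal algorithm of \cite{lru}. It starts from $\cP_0^{\mathrm{out}}$, picks any vertex $v$ with $d(v,\cP)>\epsilon$, and finds a solution $(x,t)$ of
\[
\min\{t\mid\Gamma(x)\leq v+te,\ x\in\cX\},
\]
whose value is $d(v,\cP)$. The Lagrange multipliers form the nonempty compact convex set
\[
W:=\{w\in\R^q_+\mid e^\T w=1,\ x\text{ solves (WS$(w)$)},\ \Gamma_l(x)=v_l+t\text{ whenever }w_l>0\}.
\]
The cut is $\cH(w,\Gamma(x))$, and we require that $w\in\ext W$. This is only a rule for breaking ties.

\begin{theorem}\label{thm:many}
For each $n$, there are $\kappa_n,\kappa'_n,\epsilon_n>0$ such that the following statements hold for all $q\geq n+1$ and $0<\epsilon\leq\epsilon_n$.
\begin{enumerate}[(a)]
\item If $\Gamma(\cX)\subseteq[0,1]^q$, then the above method stops after at most $\kappa_nq^{n+1}\epsilon^{-n/2}$ cuts.
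\item There is a problem with $\Gamma(\cX)\subseteq[0,1]^q$ for which every polyhedron $Q$ with $\cP\subseteq Q\subseteq\cP+\B_\epsilon(0)$ has at least $\kappa'_nq^{n+1}\epsilon^{-n/2}$ facets.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $w\in W$ have support $I$, and take subgradients $g_l$ of $\Gamma_l$ at $x$, $l\in I$, as in \eqref{eq:sumrule}. If $I$ has more than $n+1$ elements, then there is $u\neq0$ supported in $I$ with $\sum_{l\in I}u_lg_l=0$ and $e^\T u=0$. Then $w\pm\eta u\in W$ for small $\eta>0$, so $w$ is not extreme. Hence the multipliers used by the method have supports of size at most $n+1$, and at most $q^{n+1}$ supports occur. If the multipliers of iterations $i<j$ have the same support, then
\[
(w^i)^\T\big(\Gamma(x^j)-\Gamma(x^i)\big)=(w^i)^\T\big(v^j-\Gamma(x^i)\big)+t_j>\epsilon,\qquad(w^j)^\T\big(\Gamma(x^i)-\Gamma(x^j)\big)\geq0.
\]
We apply Lemma~\ref{lem:key} to each support, with $m=n$ and $L\leq n+1$.

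(b) Let $\cX$ be the standard simplex with vertices $e^1,\dots,e^{n+1}$, regarded as a body in $\R^n$, and let $f_l(x):=\frac12\abs{x-e^l}^2\in[0,1]$. Then
\begin{equation}\label{eq:quad}
w^\T f(x)-w^\T f(w)=\tfrac12\abs{x-w}^2\quad\text{for all }x,w\in\cX.
\end{equation}
Split $\{1,\dots,q\}$ into $n+1$ blocks of size at least $\lfloor q/(n+1)\rfloor$, and let each objective in block $l$ equal $f_l$. Let $I$ contain one index from each block, and let $x\in\cX$ have all coordinates at least $1/(2n+2)$. Let $y$ equal $f(x)-2\epsilon e$ on $I$ and a large number $T$ elsewhere. By \eqref{eq:quad}, $d(y,\cP)\geq2\epsilon$, so $y$ violates a facet inequality $w^\T y\geq\alpha$ of $Q$.

Since $\cP\subseteq Q$, we have $w\geq0$, and we scale so that $e^\T w=1$. For $T$ large enough, $w$ is supported in $I$ and can be regarded as a point of $\cX$. Then $w^\T f(x)-2\epsilon<\alpha\leq w^\T f(w)$, so $\abs{x-w}<2\sqrt\epsilon$. If $2\sqrt\epsilon\leq1/(2n+2)$, then the support of $w$ is exactly $I$. As $x$ ranges over a fixed $n$-dimensional set, $\Omega(\epsilon^{-n/2})$ facets have support $I$, with a constant that depends only on $n$. There are at least $(q/(2n+2))^{n+1}$ choices of $I$.
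\end{proof}

\section{Examples and lower bounds}\label{sec:ex}

We give three examples. The first shows that Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:scal} are optimal.

\begin{proposition}\label{prop:sharp}
Let $n$, $q$, $C$ and the norm be given, and let $m=\min\{n,q-1\}$. There is an instance of Problem~\ref{problem} for which every polyhedron $Q$ with $\Gamma(\cX)\subseteq Q\subseteq\cP+\B_\epsilon(0)$ needs $\Omega(\epsilon^{-m/2})$ defining inequalities, and every finite weak $\epsilon$-solution has $\Omega(\epsilon^{-m/2})$ elements. For this instance, both $h_k$ and $\delta^H(\cA_k+C,\cP)$ are $\Theta(k^{-2/m})$.
\end{proposition}

\begin{proof}
Let $B$ be a $q\times m$ matrix of rank $m$ with $\bar w^\T B=0$. Take $\cX=[-1,1]^n$ and $\Gamma(x)=G(\xi):=B\xi+\abs\xi^2\bar c$, where $\xi$ consists of the first $m$ coordinates of $x$. Choose $w_\xi$, affine in $\xi$, with $w_0=\bar w$, $B^\T w_\xi=-2\xi$ and $\bar c^\T w_\xi=1$. Then
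\[
w_\xi^\T\big(G(\xi')-G(\xi)\big)=\abs{\xi'-\xi}^2.
\]
For $\xi$ in a small ball $Z$ around $0$, we have $w_\xi\in C^+$ and $\norm{w_\xi}_*<2$. Hence a finite weak $\epsilon$-solution contains, for each $\xi\in Z$, a point with $\abs{\xi'-\xi}^2\leq2\epsilon$. This proves the claim on solutions.

For $\xi\in Z$, the point $G(\xi)-2\epsilon\bar c$ is at distance more than $\epsilon$ from $\cP$, so it violates an inequality $a^\T y\geq\alpha$ of $Q$. Then $a^\T\bar c>0$, and we scale so that $a^\T\bar c=1$. The function $\psi:=a^\T G-\alpha$ is nonnegative on $Z$, and $\psi(\xi)<2\epsilon$. If the same inequality serves $\xi$ and $\xi'$, then
\[
\tfrac12\abs{\xi-\xi'}^2=\psi(\xi)+\psi(\xi')-2\psi\big(\tfrac{\xi+\xi'}2\big)<4\epsilon.
\]
So $\Omega(\epsilon^{-m/2})$ inequalities are needed. The last claim follows with $Q=\cA_k$ and Theorem~\ref{thm:main}.
\end{proof}

The second example shows that $d_1$ cannot be replaced by $d_0$ in Theorem~\ref{thm:sa}(c).

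\begin{proposition}\label{prop:gap}
Let $g(t):=(t^2,(1-t)^2)^\T$, $\cX=[0,1]^2$, $\Gamma(x)=(g(x_1),g(x_2))$, $C=\R^4_+$, $\norm\cdot=\norm\cdot_1$ and $\gamma=12$. With extreme cuts, $h_k=\Theta(k^{-2})$. For Algorithm~\ref{alg} itself, there is a choice of optimal dual solutions for which $h_k=\Theta(k^{-1})$.
\end{proposition}

\begin{proof}
Here $\bar w=e$, $\cP_0^{\mathrm{out}}=\R^4_+$ and $\cP=\cP'\times\cP'$, where $\cP':=g([0,1])+\R^2_+$. For $t\in[0,1]$, put $\chi_t:=1/\max\{t,1-t\}\in[1,2]$, $\pi_t:=\chi_t(1-t,t)^\T$ and $\ell_t(a):=\pi_t^\T(a-g(t))$. Then
\[
\ell_t(g(x)-\eta e)=\chi_t\big((x-t)^2-\eta\big),\qquad d(a,\cP')=\max\{0,-\min_t\ell_t(a)\},\qquad\ell_t\geq-\tfrac12\text{ on }\R^2_+.
\]
The set $\cA$ is described by $e^\T y\leq12$ and two compact one-parameter families of inequalities. So $d_0=1$, and the first claim follows from Theorem~\ref{thm:sa}. In the second claim, the upper bound follows from Theorem~\ref{thm:main}.

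We now specify the dual solutions. For $v=(a,b)\in\cA_0$, let the first block of $w$ be $0$ if $a\in\cP'$, and otherwise let it be $\pi_t$ for a minimizer $t$ of $\ell_t(a)$. Define the second block from $b$ in the same way. Let $\tau:=d(v,\cP)\leq1$. A nearest point of $\cP$ is $v+z$ with $z\geq0$ and $e^\T z=\tau$. If $e^\T v+\tau\leq12$, then $(w,0)$ solves \eqref{eq:Dv}. Otherwise, $v+z$ has a coordinate larger than $3$, and decreasing it by $e^\T v+\tau-12\leq1$ gives a point of $\cA$. So $d(v,\cA)\leq2\tau+e^\T v-12$, and $(2w,1)$ solves \eqref{eq:Dv}, being feasible with this value. Cuts of the latter kind have slack at least $-2+12-8>0$ on $[0,2]^4$, where all test points below lie. The other cuts have one of the forms
\[
\text{(I) }\ \ell_t(a)\geq0,\qquad\text{(II) }\ \ell_{t'}(b)\geq0,\qquad\text{(III) }\ \ell_t(a)+\ell_{t'}(b)\geq0.
\]

Fix $k$ with $h:=h_k\leq1/400$. Let $\mathcal J$ be the set of iterations $j<k$ with a cut of the form (I) whose parameter $t_j$ lies in $[\frac15,\frac45]$. For $x\in[\frac14,\frac34]$, the point $(g(x)-he,2e)$ is at distance more than $h$ from $\cP$ and satisfies all cuts (II) and (III). So it violates a cut (I), that is, $\abs{x-t_j}<\sqrt h$ for some $j\in\mathcal J$. Hence $\mathcal J$ has at least $1/(4\sqrt h)$ elements.

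For $j\in\mathcal J$, the only point of $\cP'$ at which $\ell_{t_j}$ vanishes is $g(t_j)$. Therefore the first block of $v^j$ is $a^j=g(t_j)-z$ with $z\geq0$ and $e^\T z=h_j$. For $i<j$ in $\mathcal J$, the inequality $\ell_{t_i}(a^j)\geq0$ gives
\begin{equation}\label{eq:tsep}
(t_i-t_j)^2\geq h_j/5\geq h/5.
\end{equation}
Thus at most $1+1/(10\sqrt h)$ indices $j\in\mathcal J$ have $h_j>500h$, and at least $1/(10\sqrt h)$ have $h_j\leq500h$.

Take an index $j$ of the latter kind and any $x\in(0,1)$ other than the finitely many parameters of the cuts (II) made before iteration $k$. For small $\eta\in(0,h]$, the point $(a^j,g(x)-\eta e)$ satisfies all cuts (I) and (II) made before iteration $j$, but its distance from $\cP$ exceeds $h_j$. So it violates an earlier cut (III), whose parameters then satisfy
\[
(t-t_j)^2+(t'-x)^2\leq h_j+2\eta\leq502h.
\]
By \eqref{eq:tsep}, one such cut serves $\cO(1)$ indices $j$, each for an interval of values of $x$ of length $\cO(\sqrt h)$. Hence $k=\Omega(1/h)$.
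\end{proof}

In the third example, there is one variable, and the upper image is described by $q+q^2/4$ linear inequalities.

\begin{proposition}\label{prop:exp}
Let $q$ be even, $C=\R^q_+$ and $\cX=[0,1]$. Let half of the objectives equal $x$ and the other half equal $1-x$. With the Euclidean norm, $\gamma\geq\sqrt q$ and $\epsilon<\sqrt{q/32}$, Algorithm~\ref{alg} makes at least $\exp(q/264)-2$ cuts.
\end{proposition}

\begin{proof}
Here $\bar w=e/\sqrt q$ and $[0,1]^q\subseteq\cA_0\subseteq\R^q_+$. Let $V\in\{0,1\}^q$ have independent coordinates, each equal to $0$ with probability $1/4$. By Hoeffding's inequality, with probability at least $1-2\exp(-q/64)$, each half of $V$ has at least $q/16$ zeros. In this event, $d(V,\cP)^2\geq q/32$. So $V$ is removed by a cut made at a vertex $v$ for which $h:=\abs{z^v}$ satisfies $h^2\geq q/32$.

Fix such a cut and write $z:=z^v=h\tilde w^v=w-\lambda e$, where $w:=hw^v\geq0$ and $\lambda:=h\lambda^v/\sqrt q\geq0$. We use complementary slackness. If $w_l>0$, then $z_l=\Gamma_l(x^v)-v_l\leq1$, so $w_l\leq1+\lambda$. If $\lambda>0$, then $\bar w^\T y^v=\gamma\geq\bar w^\T v$; so $e^\T z\geq0$, which is also true for $\lambda=0$. It follows that $e^\T w\geq\lambda q$ and $e^\T w\geq w^\T z\geq h^2$. Therefore $u:=w/e^\T w$ satisfies
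\[
\abs u^2\leq\max_lu_l\leq\frac1{h^2}+\frac1q\leq\frac{33}q.
\]
We also have $\lambda e^\T(y^v-V)\geq0$. So, if $V$ violates the cut, then $u^\T V<u^\T y^v=\min_xu^\T\Gamma(x)\leq\frac12$. The mean of $u^\T V$ is $\frac34$. By Hoeffding's inequality, the cut removes $V$ with probability at most $\exp(-q/264)$. The number of cuts is thus at least $(1-2\exp(-q/64))\exp(q/264)\geq\exp(q/264)-2$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For every norm and every polyhedral ordering cone, the worst-case order of the norm minimization-based algorithm is $k^{-2/\min\{n,q-1\}}$. With extreme cuts, the algorithm attains the order of best approximation on every non-polyhedral semialgebraic problem. For fixed $n$, its maximum norm version with extreme multipliers is optimal in $q$ and $\epsilon$ simultaneously. Our bounds count cuts and, in Corollary~\ref{cor:scal}, scalarizations; they do not cover the cost of vertex enumeration. The constants in Theorem~\ref{thm:sa} are not explicit. We have not determined the exact order of the unchanged algorithm with the Euclidean norm on semialgebraic problems with $d_0<d_1$; it lies between $k^{-2/d_0}$ and $k^{-2/d_1}$.

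\begin{thebibliography}{99}

\bibitem{als-metric} M. Alshahrani. Adaptive metrics for norm-minimization-based outer approximation in convex vector optimization. arXiv:2605.14320, 2026.

\bibitem{als-lp} M. Alshahrani. Convergence rates for $\ell_p$ norm minimization in convex vector optimization. arXiv:2605.14324, 2026.

\bibitem{als-batch} M. Alshahrani. On parallel and batch-cutting strategies for norm-minimization-based convex vector optimization. arXiv:2606.05617, 2026.

\bibitem{auu22} \c{C}. Ararat, F. Ulus, and M. Umer. A norm minimization-based convex vector optimization algorithm. \emph{J. Optim. Theory Appl.}, 194:681--712, 2022.

\bibitem{auu24} \c{C}. Ararat, F. Ulus, and M. Umer. Convergence analysis of a norm minimization-based convex vector optimization algorithm. \emph{SIAM J. Optim.}, 34, 2024. Numbering as in arXiv:2302.08723.

\bibitem{benson} H. P. Benson. An outer approximation algorithm for generating all efficient extreme points in the outcome set of a multiple objective linear programming problem. \emph{J. Global Optim.}, 13:1--24, 1998.

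\bibitem{dorfler} D. D\"orfler, A. L\"ohne, C. Schneider, and B. Wei{\ss}ing. A Benson-type algorithm for bounded convex vector optimization problems with vertex selection. \emph{Optim. Methods Softw.}, 37:1006--1026, 2022.

\bibitem{dries} L. van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{dudley} R. M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory}, 10:227--236, 1974.

\bibitem{ehrgott} M. Ehrgott, L. Shao, and A. Sch\"obel. An approximation algorithm for convex multi-objective programming problems. \emph{J. Global Optim.}, 50:397--416, 2011.

\bibitem{gpt} J. Gouveia, P. A. Parrilo, and R. R. Thomas. Lifts of convex sets and cone factorizations. \emph{Math. Oper. Res.}, 38:248--264, 2013.

\bibitem{kamenev} G. K. Kamenev. Efficient algorithms for approximation of nonsmooth convex bodies. \emph{Comput. Math. Math. Phys.}, 39:423--427, 1999.

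\bibitem{klamroth} K. Klamroth and J. Tind. Constrained optimization using multiple objective programming. \emph{J. Global Optim.}, 37:325--355, 2007.

\bibitem{lammel} I. Lammel and K.-H. K\"ufer. The convergence rate of the Sandwiching algorithm for convex bounded multiobjective optimization. Preprint, Optimization Online, 2023.

\bibitem{lru} A. L\"ohne, B. Rudloff, and F. Ulus. Primal and dual approximation algorithms for convex vector optimization problems. \emph{J. Global Optim.}, 60:713--736, 2014.

\bibitem{lotov} A. V. Lotov, V. A. Bushenkov, and G. K. Kamenev. \emph{Interactive Decision Maps}. Kluwer, 2004.

\bibitem{minty} G. J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.}, 29:341--346, 1962.

\bibitem{pw} J. Pila and A. J. Wilkie. The rational points of a definable set. \emph{Duke Math. J.}, 133:591--616, 2006.

\bibitem{rock} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

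\bibitem{sw} R. Schneider and J. A. Wieacker. Approximation of convex bodies by polytopes. \emph{Bull. London Math. Soc.}, 13:149--156, 1981.

\end{thebibliography}

\end{document}
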